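# Local dual conformal transformations and two-loop differential equations without doubled propagators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dual conformal transformations give differential equations for Feynman integrals that are free of doubled propagators. They do so only in a few kinematic directions, and only for graphs that are planar or become planar when one null leg is removed. We remove both restrictions at two loops. For every two-loop graph with massless propagators and any number of legs, every derivative at generic kinematics extends to a polynomial vector field tangent to all unitarity cuts. The proof applies conformal transformations one vertex at a time. The result is sharp: it fails at three loops, and it fails at one loop if masses are allowed. For a family of planar graphs, we also prove that the dual conformal directions are the only possible ones.

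## 1. Introduction

Dual conformal transformations [1] preserve the null separation of dual points, and with it every unitarity cut of a planar graph. Bern, Enciso, Ita and Zeng [2, 3] used this fact to derive differential equations (DEs) and integration-by-parts (IBP) relations without doubled propagators. They also found that the conformal boost along a null leg survives for the nonplanar double box. This was extended in Refs. [4, 5] to all graphs that become planar when one null leg is removed.

These transformations supply only part of a system of DEs. For a planar graph with $n$ null legs they reach at most $n$ of the $n(n-3)/2$ directions in the space of invariants. For a nonplanar graph they give one direction per suitable leg, and from six points on there are two-loop graphs with no suitable leg. Here we show that at two loops *all* directions can be reached, for *all* graphs with massless propagators. We also find an obstruction that prevents this at higher loops.

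Section 2 states the problem and the two-loop theorem. Section 3 proves the theorem by gluing conformal transformations attached to individual vertices. Section 4 derives the obstruction and applies it to nonplanar, planar and massive graphs.

## 2. Differential equations without doubled propagators

Consider a one-particle-irreducible graph with loop momenta $l_1,\dots,l_L$, inverse propagators $\rho_e=q_e^2$, and $n$ legs, each either null or off shell. Momenta are complex vectors in $V=\mathbb C^d$, where for now $d\ge4$ is an integer. Let $S$ be the variety of external momenta. *Generic* means lying in a suitable dense Zariski-open subset of $S$. We leave aside kinematics in which all invariants vanish.

Fix $p\in S$, and let $R$ be the ring of polynomials in the components of the $l_a$. We say that a tangent vector $\beta$ of $S$ *lifts* if there are $v_a\in R\otimes V$ and $f_e\in R$ such that

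$$\xi=\beta_i\cdot\frac{\partial}{\partial p_i}+v_a\cdot\frac{\partial}{\partial l_a}\qquad\text{obeys}\qquad \xi\rho_e=f_e\,\rho_e\quad\text{for all }e. \tag{1}$$

Total derivatives integrate to zero in dimensional regularization, so a lift gives

$$\beta_i\cdot\frac{\partial}{\partial p_i}\int\frac{\mathcal N}{\prod_e\rho_e}=\int\frac{\xi\mathcal N+\left(\partial_{l_a}\!\cdot v_a-\sum_e f_e\right)\mathcal N}{\prod_e\rho_e}\,, \tag{2}$$

in which no propagator is doubled.

For $\beta=0$, Eq. (1) is the condition of Gluza, Kajda and Kosower [6], interpreted by Ita [7] as tangency to the cuts. That case has been studied extensively, most recently through its relation to Landau singularities [8]. The case $\beta\neq0$ was introduced in Refs. [9, 10]. It is an inhomogeneous problem and need not have a solution. Bosma, Larsen and Zhang [10] checked a Baikov-space version for individual two- and three-loop graphs, found a counterexample with massive lines, and posed the classification as an open problem. Our main result settles its massless two-loop part.

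**Theorem 1.** *Let $L\le2$ and $d\geq4$. For any graph with massless propagators, planar or not, and generic $p\in S$, every tangent vector $\beta$ lifts.*

The lift can be made covariant and independent of $d$. Take $d\ge n+1$. The external momenta span a nondegenerate subspace $U$ of dimension $n-1$, and any variation of the invariants is realized by some $\beta_i\in U$. Equation (1) is linear in $(v,f)$ and invariant under $O(U^\perp)$, so we may average a solution over this group. By the first fundamental theorem of invariant theory, each $v_a$ is then a combination of the $l_b$ and $p_i$, with coefficients polynomial in scalar products. Since $\dim U^\perp\ge L$, these scalar products are algebraically independent. Hence Eq. (1) is an identity among them and holds for every $d$.

At bounded degree, this identity is a finite linear system over the rational functions of the invariants. The sets on which these systems are solvable are constructible, and their countable union contains a dense open set. One of them is therefore dense, so the coefficients can be taken rational in the invariants.

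A covariant $\xi$ multiplies the Gram determinant $F$ of the independent momenta by a polynomial. In Baikov variables $z_j$, for any invariant $\chi$, this reads

$$\frac{\partial F}{\partial\chi}\in\Big\langle F,\ \ z_j\frac{\partial F}{\partial z_j}\ (\text{propagators}),\ \ \frac{\partial F}{\partial z_j}\ (\text{numerators})\Big\rangle . \tag{3}$$

This is the "enhanced ideal membership" of Ref. [10]. It thus holds for every massless two-loop graph when the invariants are treated as independent. For $n\le5$ this is the usual four-dimensional external kinematics.

## 3. Dual conformal transformations vertex by vertex

We regard $\xi$ as an assignment of variations $\delta q_e\in R\otimes V$ to all lines, legs included, that conserves momentum at each vertex. Let $\mathfrak c$ be the Lie algebra of Lorentz transformations and dilatations. For a propagator,

$$q\cdot\delta q\in(q^2)\quad\Longleftrightarrow\quad \delta q=Mq\ \text{ with }M\in R\otimes\mathfrak c . \tag{4}$$

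Indeed, $q\cdot\delta q=fq^2$ gives $q\cdot(\delta q-fq)=0$, and all relations among independent linear forms are generated by the antisymmetric (Koszul) ones.

### 3.1 Reduction to cubic graphs

It suffices to treat cubic graphs with $n\ge4$ null legs. Any other graph arises from one of these by contracting lines and merging pairs of null legs $p,p'$ into off-shell legs. Contraction only drops conditions from Eq. (1). Merging is a surjective map of kinematics, and its differential is onto because $p^\perp+p'^\perp=V$.

At generic kinematics, a sum of between $2$ and $n-2$ legs has nonzero square. In particular $p_i\cdot p_j\ne0$ for $i\neq j$, and no nonempty proper subset of the legs sums to zero.

A cubic one-loop graph is an $n$-gon, which we view as one closed chain. A cubic two-loop graph has two vertices $A,B$ without legs, joined by three chains that carry $m_1\ge m_2\ge m_3$ legs. We call a chain *long* if it carries at least two legs.

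The cases $m_2+m_3\le1$ follow from the $n$-gon.

*Bubble insertion.* Let the lines $\ell$ and $q-\ell$ be inserted in the line $q$. A lift for the $n$-gon has $\delta q=Mq$ by Eq. (4), and we set $\delta\ell=M\ell$.

*Triangle insertion.* Let the lines $\ell$, $\ell+p$ and $\ell-q$ replace the vertex with leg $p$ and lines $q$, $q+p$. Take a lift for the $n$-gon and subtract a constant Lorentz transformation so that $\delta p=0$. Write $\delta q^2=fq^2$ and $\delta(q+p)^2=f'(q+p)^2$. Choose $b$ with $b\cdot p=1$. The conformal vector fields

$$C_1(x)=\tfrac12x^2b-(b\cdot x)x-x,\qquad C_2(x)=x-(b\cdot x)p+(p\cdot x)b \tag{5}$$

vanish at the dual points $0$ and $-p$. Acting on $q$, they give $(f,f')=(-b\cdot q-2,\,-b\cdot q-1)$ and $(2,2)$.

These two pairs have determinant $-2$, so we can subtract polynomial multiples of $C_1,C_2$ from $\delta q$ to reach $f=f'=0$. The remainder is orthogonal to $p$ and $q$. By the Koszul argument in a basis of $p^\perp$, it is a polynomial combination of Lorentz generators that fix $p$. Thus $\delta q=\sum_a g_a(q)C_a(q)$, where every $C_a$ is a conformal vector field vanishing at $0$ and $-p$. Setting $\delta\ell=\sum_a g_a(q)C_a(\ell)$ preserves the three new cuts.

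In the remaining graphs, every cycle passes through at least two leg vertices. At two loops, either two chains are long or $(m_1,m_2,m_3)=(m,1,1)$ with $m\ge2$. Call a line *soft* if its momentum vanishes. No chain contains two soft lines, since the legs between them would sum to zero.

### 3.2 Soft and collinear blocks

We first solve Eq. (1) near one complex point $z$ of loop-momentum space.

Call a vertex *degenerate* at $z$ if its three momenta are multiples of one null vector, with zero allowed. Otherwise call it *regular*. A leg vertex is degenerate exactly when one, and hence each, of its other two momenta is a multiple of the leg.

A *block* is a connected component of the subgraph formed by the degenerate vertices, together with all lines attached to it. Its *boundary lines* are legs or end on regular vertices. A *cluster* is a maximal set of degenerate vertices connected by non-soft lines. A vertex with three soft lines is not counted as a cluster. Each cluster has a null direction. It contains at most one leg vertex, and hence no cycle.

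**Lemma 1.** *If the graph has at most one soft line, every block is a tree with at most two clusters. If it has more, the non-soft lines of each cluster all carry $\pm p_j$ for one leg $j$, and distinct clusters correspond to distinct legs. A block then has at most three clusters, and is a tree if it has three.*

*Proof.* With at most one soft line, the vertices of any cycle in a block would lie in a single cluster. That cluster would contain two leg vertices, which is impossible. Clusters in a block are joined only by soft lines, so there are at most two.

Otherwise, deleting two soft lines leaves a spanning tree, so every momentum is a sum of legs. A nonzero null momentum is then $\pm p_j$, on a line that separates leg $j$ from all other legs. These lines form a path starting at leg $j$, whose interior vertices make up one cluster.

Two soft lines join at most three clusters, and they join three only in a tree. If there are three soft lines, they cut all three chains. All legs then lie on one side of this cut, so the soft lines meet at $A$ or $B$. They again join at most three clusters, and three only in a tree. ∎

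For a block $\mathcal B$, define the stratum $\Sigma_{\mathcal B}$ as the set of momenta on its lines such that:

- momentum is conserved at its vertices;
- the soft lines are the same as at $z$;
- the other momenta in each cluster are nonzero multiples of a null direction;
- the tuple of directions lies in the same $O(d)$ orbit as at $z$.

This is a smooth variety. By Witt's theorem there are finitely many orbits of pairs of null directions, and pairwise non-orthogonal pairs or triples form one open orbit. By Lemma 1, only finitely many strata occur.

### 3.3 Conformal vector fields on a block

Define

$$K_b(x,y)=(x\cdot y)\,b-(b\cdot x)\,y-(b\cdot y)\,x . \tag{6}$$

This is symmetric in $x$ and $y$, and $K_b(x,\cdot)\in\mathfrak c$. The dual conformal boost is $\delta x=\frac12K_b(x,x)$. At a cubic vertex with outgoing momenta $q_1,q_2,q_3$, set

$$\delta q_1=K_b(q_2,q_1),\qquad\delta q_2=-K_b(q_1,q_2),\qquad\delta q_3=0. \tag{7}$$

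This is twice the boost of the three surrounding dual points $0,q_1,-q_2$, minus the common transformation $K_b(q_1-q_2,\cdot)$.

If the block is a tree, we extend Eq. (7) to it. We apply $K_b(q_2,\cdot)$ to the whole first branch and $-K_b(q_1,\cdot)$ to the whole second branch, and leave the third fixed. The resulting *vertex field* conserves momentum in the block and preserves all its cuts. Generators with momentum-dependent coefficients were used for one-loop subgraphs in Refs. [2, 7]. Here we use them for single vertices, which are always planar.

**Lemma 2.** *The values at $z$ of $\mathfrak c$, acting on the whole block, and of the vertex fields, if the block is a tree, span a space containing $T_z\Sigma_{\mathcal B}$.*

*Proof.* If the block is not a tree, Lemma 1 shows that $\Sigma_{\mathcal B}$ is parametrized by one null vector or by two non-orthogonal ones. Lorentz transformations and dilatations act transitively on it.

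For a tree, a point of $\Sigma_{\mathcal B}$ is specified by the directions, one momentum ratio at each vertex with no soft line, and one scale per cluster. Lorentz generators supply all variations of the directions.

Consider a vertex where $q_1=a_1u$ and $q_2=a_2u$ are nonzero, with $u$ null, and take $b\cdot u\ne0$. Since $K_b(u,u)=-2(b\cdot u)u$, the vertex field gives

$$\delta a_1=-\delta a_2=-2(b\cdot u)\,a_1a_2 . \tag{8}$$

Any other cluster is moved as a whole by an element of $\mathfrak c$ that preserves the direction of $u$. With two clusters this keeps the pair of directions in its orbit, and with three the orbit is open. So the value at $z$ is tangent to $\Sigma_{\mathcal B}$.

If $q_3\neq0$, the field changes $a_1/a_2$ and no other ratio. Thus all ratios can be varied independently.

If $q_3=0$, the field rescales the cluster and fixes everything beyond the soft line. It therefore rescales, on its own, any cluster attached to the rest of the block by a single soft line. All clusters but at most one are of this kind, and the dilatation supplies the last scale. ∎

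On each line that belongs to no block we let $\mathfrak c$ act separately. Its stratum is $\{0\}$, the punctured light cone, or the complement of the cone, and $\mathfrak c$ spans its tangent space.

Let $\Sigma$ be the product of the strata of all blocks and all remaining lines. Let $\mathcal E$ be the $R$-module generated by all the fields above. Its elements preserve every cut, keep the legs null, and conserve momentum at degenerate vertices. Their values at $z$ include $T_z\Sigma$.

### 3.4 Gluing at the regular vertices

Let $\varphi$ map a variation to its violations of momentum conservation at the regular vertices.

**Lemma 3.** *The map $\varphi:T_z\Sigma\to V^{\{\text{regular vertices}\}}$ is surjective.*

*Proof.* Let $(x_w)$ be a covector that annihilates the image. We must show that it vanishes. Think of $x_w$ as the position of the regular vertex $w$, and place the free end of every leg at the origin. The conditions on the $x_w$ are then Landau equations of Coleman–Norton type [11]. We use three of them.

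**(a)** For a line outside the blocks, the difference of its end positions vanishes if the line is off shell. It is a multiple of the momentum if that momentum is null and nonzero.

**(b)** For a block, $\sum_e x_e\wedge q_e=0$. The sum runs over boundary lines, $q_e$ is outgoing, and $x_e$ is the position of the far end. This follows from Lorentz invariance of $\Sigma_{\mathcal B}$. If the directions in the block are pairwise non-orthogonal, clusters can be rotated separately, and the relation holds for each cluster.

**(c)** Two non-soft boundary lines of a cluster with direction $u$ obey $(x_e-x_{e'})\cdot u=0$. This follows by sending extra momentum along $u$ through the cluster from $e$ to $e'$.

By (a), a regular leg vertex has $x_w=t_wp_w$.

*Step 1: regular leg vertices on long chains are at the origin.* Such a vertex $w$ has a neighbouring leg vertex $w'$. The momentum $q$ between them is not a multiple of $p_w$.

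If $w'$ is degenerate, (c) gives $x_w\cdot p_{w'}=0$, so $t_w=0$. If $w'$ is regular, (a) says that $t_wp_w-t_{w'}p_{w'}$ has zero square, so $t_wt_{w'}=0$. Then $t_w\neq0$ would force $q\parallel p_w$. This proves Step 1, and with it the one-loop case.

*Step 2: let $A$ be regular, and let $k_c$ be the momentum at $A$ of chain $c$. If that chain is long and $k_c\ne0$, then $x_A$ is a multiple of $k_c$, and it vanishes if $k_c^2\ne0$.*

Let $w,w'$ be the first two leg vertices of the chain. If $w$ is regular, use (a) and Step 1. If $w$ is degenerate, then $k_c$ is null and there are two possibilities.

- The line $ww'$ is not soft. Then $w'$ is regular and at the origin, and $w$ is a block by itself. Condition (b) gives $x_A\wedge k_c=0$.
- The line $ww'$ is soft. Then $w$ is a cluster by itself, and by Lemma 1 the directions in its block are distinct legs. The cluster form of (b) gives $x_A\wedge k_c=0$.

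*Step 3: if $A$ is regular, then $x_A=0$. The same holds for $B$.*

Suppose first that one $k_c$ vanishes. The other two are then opposite and off shell. If either lies on a long chain, Step 2 applies. Otherwise they end on the regular vertices of two one-leg chains, with legs $p,p'$. Then $x_A=tp=t'p'$, so $x_A=0$.

Now suppose that all $k_c\ne0$ and that $x_A\neq0$. No two of the $k_c$ are multiples of one null vector, because $A$ is regular. By Step 2, only one chain can be long. So the graph is of type $(m,1,1)$, and $x_A=\alpha k_1$ with $\alpha\ne0$ and $k_1^2=0$. Let $w,w'$ be the vertices on chains 2 and 3, with legs $p,p'$.

If $w$ is degenerate, then $k_2\parallel p$, and (c) gives $k_1\cdot p=0$. Hence $k_3$ is null and orthogonal to $p$. It is not parallel to $p'$, so $w'$ is regular, and $\alpha k_1-t'p'$ is a multiple of $k_3$. Contracting with $p$ gives $t'=0$. Thus $k_1\parallel k_3$, a contradiction. The same argument applies if $w'$ is degenerate.

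If both are regular, (a) gives

$$\alpha k_1-tp=\alpha_2k_2,\qquad \alpha k_1-t'p'=\alpha_3k_3,\qquad \alpha_2k_2^2=\alpha_3k_3^2=0. \tag{9}$$

Here $t\ne0$, since otherwise $k_1\parallel k_2$, and likewise $t'\ne0$. So $tp-t'p'=\alpha_3k_3-\alpha_2k_2$ has nonzero square. But the right-hand side has zero square. This is clear if $\alpha_2\alpha_3=0$. Otherwise the three $k_c$ are null and sum to zero, so they are mutually orthogonal. This is again a contradiction.

*Step 4: a regular vertex $w$ on a one-leg chain is at the origin.* Let $p$ be its leg. If $A$ or $B$ is regular, the claim follows from (a) and Step 3, because neither chain momentum at $w$ is a multiple of $p$.

Suppose that $A$ and $B$ are both degenerate. Both chain momenta at $w$ are then null, so they are orthogonal to $p$, and they are not parallel to $p$. Hence the directions $u_A,u_B$ at $A$ and $B$ are parallel to no leg.

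It follows that $A$ and $B$ lie in different blocks. Otherwise some chain would have only degenerate vertices. That chain carries a leg, since every cycle meets two leg vertices. Its first and last lines would both be soft, which is impossible.

By Step 1, the boundary lines of the block of $A$ therefore end at the origin, except for those joining $A$ to regular vertices on one-leg chains. There are at most two of these, with momenta $a_wu_A\neq0$. Condition (b) says that $\sum_w t_wa_wp_w$ is a multiple of $u_A$. A nonzero combination of at most two legs is null only if it is parallel to a leg. So the sum vanishes, and every $t_w=0$. ∎

### 3.5 From local to polynomial solutions

We now allow the external momenta to vary, in the spirit of Saito's logarithmic stratification [12]. Intersect each of the finitely many strata $\Sigma$ with momentum conservation at all vertices, and divide the result into smooth subvarieties.

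We use generic smoothness: in characteristic zero, a morphism from a smooth variety is submersive at all points above some dense open subset of the target [13]. Choose $p$ in this subset for all the subvarieties. Then, for every $z$ and every $\beta\in T_pS$, there is $\xi_0\in T_z\Sigma$ with $\varphi(\xi_0)=0$ whose leg components are $\beta$.

Choose $\eta\in\mathcal E$ with value $\xi_0$ at $z$. By Lemma 3, $\varphi$ restricted to $\mathcal E$ has a right inverse $\sigma$ over the local ring $R_z$. The field

$$\eta-\sigma\big(\varphi(\eta)\big) \tag{10}$$

preserves all cuts and conserves momentum everywhere. It still equals $\xi_0$ at $z$, since $\varphi(\eta)$ vanishes there.

Let $\mathcal M$ be the $R$-module of all variations that conserve momentum, preserve the cuts and keep the legs null. We allow their leg components to depend on the loop momenta. These components define an $R$-linear map

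$$\mathcal M\longrightarrow R\otimes T_pS . \tag{11}$$

We have shown that this map is surjective modulo every maximal ideal of $R$. Its cokernel is finitely generated, so it vanishes by Nakayama's lemma. A preimage of the constant vector $\beta$ is a polynomial solution of Eq. (1). This proves Theorem 1. ∎

## 4. Soft webs and the limits of the construction

At two loops, soft lines join at most three null directions, and three such directions have no Lorentz invariant. Four directions have cross-ratios, familiar from the three-loop soft anomalous dimension [14]. We now show that every solution of Eq. (1) must preserve them.

**Lemma 4.** *Let $k_1,\dots,k_h$ be momenta of massless propagators, with $\sum_i k_i=0$ as their only relation. Suppose that line $i$ ends on a vertex whose other lines have equal masses and momenta $r_i$ and $r_i+k_i$, where $r_i$ may be a leg. Suppose also that $k_i$ can be varied freely at fixed $r_i$. At a point $z$ where all $k_i=0$ and all $r_i$ are on shell, any solution of Eq. (1) obeys*

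$$\delta r_i=\Omega\,r_i+c_i\,r_i \tag{12}$$

*for some numbers $c_i$ and a single Lorentz generator $\Omega$.*

*Proof.* By Eq. (4), $\delta k_i=M_ik_i$. Expanding $\sum_iM_ik_i=0$ to first order at $z$ shows that all $M_i(z)$ equal one element $M=\lambda+\Omega$ of $\mathfrak c$.

Keep $r_i$ fixed and on shell, so that $r_i\cdot\delta r_i=0$, and expand Eq. (1) for the line $r_i+k_i$ to first order in $k_i$. This gives

$$k_i\cdot\delta r_i(z)+r_i\cdot Mk_i=f_i(z)\,r_i\cdot k_i\qquad\text{for all }k_i ,$$

which is Eq. (12) with $c_i=f_i(z)-\lambda$. ∎

No bound on the degree of $v$ is used.

### 4.1 A nonplanar graph at three loops

Take four null legs, momenta with $k_1+k_2+k_3+k_4=0$, and the ten inverse propagators

$$k_i^2,\quad (k_i+p_i)^2\quad(i=1,\dots,4),\qquad (k_1+k_2)^2,\qquad(k_2+k_3+p_2+p_3)^2 . \tag{13}$$

The graph is an octagon with legs on alternate vertices and two crossing diagonals.

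**Theorem 2.** *For this graph with $stu\ne0$, only Lorentz transformations and the dilatation lift. In particular, no solution of Eq. (1) changes $t/s$.*

*Proof.* Lemma 4 at $k_i=0$ gives $\beta_i=\Omega p_i+c_ip_i$. Momentum conservation requires $\sum_i c_ip_i=0$. Any three legs are linearly independent, so all $c_i$ are equal. The converse is clear. ∎

Thus Theorem 1 fails at three loops, already at four points. The graph is diagram (h) of the three-loop $\mathcal N=4$ super-Yang–Mills amplitude [15]. A polynomial transformation that leaves an integrand invariant must preserve each of its poles. So no hidden symmetry of the kind conjectured in Ref. [4], whatever its degree, can constrain the $t/s$ dependence of an integrand with these poles.

### 4.2 Planar wheels

Let $n\geq4$, and let $p_i=x_{i+1}-x_i$ be null or off shell. Consider the planar $n$-loop graph with internal dual points $y_1,\dots,y_n$ and inverse propagators

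$$(y_{i+1}-y_i)^2,\qquad(y_i-x_i)^2,\qquad(y_{i+1}-x_i)^2,\qquad i\in\mathbb Z/n. \tag{14}$$

It is a wheel with one leg between each pair of neighbouring spokes.

**Theorem 3.** *For $d\ge n+1$ and generic kinematics, $\beta$ lifts on this graph if and only if it is induced by a conformal transformation of the dual points.*

*Proof.* Conformal transformations lift [2, 3]. For the converse, we first find a point $y$ that is null separated from all the $x_i$. Let $U$ be the span of the legs. The equations $(y-x_i)^2=(y-x_1)^2$ fix the component of $y-x_1$ in $U$. Since $\dim U^\perp\ge2$, we can choose a nonzero component in $U^\perp$ that makes $(y-x_1)^2=0$. The null vectors $r_i=y-x_i$ are then linearly independent.

Apply Lemma 4 to the spokes $k_i=y_{i+1}-y_i$ at the point $y_1=\dots=y_n=y$. There $\delta k_i=0$, so Eq. (12) gives

$$\delta x_i=\Omega x_i-c_ir_i+\text{a common translation}.$$

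Choose $b$ with $b\cdot r_i=c_i$ for all $i$. The conformal boost with parameter $b$ centred at $y$ moves $x_i$ by exactly $-c_ir_i$. ∎

A covariant solution of Eq. (1) that is independent of $d$ is also a solution at large $d$. Among such solutions, the directions found in Refs. [2, 3] are therefore the only ones available for all planar graphs.

### 4.3 Internal masses

Consider the one-loop triangle with inverse propagators $k^2$, $(p_1+k)^2-m^2$ and $(p_2-k)^2-m^2$, where $p_1^2=p_2^2=m^2\neq0$ is fixed. Lemma 4 with $k_1=-k_2=k$ gives $\beta_i=\Omega p_i+c_ip_i$. The mass-shell conditions force $c_i=0$, so the derivative with respect to $p_1\cdot p_2$ does not lift. Theorem 1 therefore needs its assumption of massless propagators even at one loop.

## 5. Conclusions

Applied vertex by vertex, dual conformal transformations generate every kinematic derivative of every massless two-loop graph without doubling a propagator. Planarity plays no role. Beyond two loops, soft lines can connect four null directions and freeze their cross-ratios. This leaves only trivial directions for the graph of Eq. (13), and exactly the dual conformal ones for the planar wheels.

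Theorem 1 guarantees that a covariant ansatz of increasing degree eventually solves Eq. (1). It gives no closed form or degree bound, and the right-hand side of Eq. (2) need not be proportional to $d-4$ as it is for a true symmetry. It also takes the external momenta to be generic in the same space as the loop momenta. We have not treated $n\ge6$ with four-dimensional legs and higher-dimensional loop momenta. Whether soft webs are the only obstruction at higher loops remains open.
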